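\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\hb}{\hbar}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Exact Solutions of the Intrinsic\\ Equation of Quantization}
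\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karasev's nonlinear evolution equation for the kernel of a $*$-product is
shown to have exact solutions, with the correct classical limit, on every
connected symplectic manifold. On a closed simply connected prequantizable
manifold, solutions with a complete expansion in $\hb$ exist if and only if
some line bundle has an odd Riemann--Roch number, and they never have the
expected WKB form.
\end{abstract}

\section{Introduction}

Our subject is the quantization of a symplectic manifold by an integral
kernel which is an actual function rather than a formal series.

Karasev \cite{K} observed that the kernel $K_{x,y}(z)$ of the Weyl product
obeys a nonlinear equation of Schr\"odinger type, in which the point $x$
serves as time. He proposed to quantize curved phase spaces by this equation.
On a simply connected manifold he constructed the product and the Hamiltonian
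of the equation as formal series in $\hb$ \cite[Theorem 5.1]{K}, and he
computed the leading WKB term of the kernel. He left open the exact solution,
and its operator realization, on a general symplectic manifold.

We prove that exact solutions, realized by irreducible families of operators,
exist on every connected symplectic manifold (Theorem \ref{main}). On a
closed manifold we determine which formal products are expansions of exact
ones (Theorem \ref{crit}). There is an obstruction modulo $2$ which the
formal theory does not see. On closed simply connected manifolds it also
prevents a solution from having both kinds of asymptotics described in
\cite{K} (Corollary \ref{nowkb}).

Exact kernels of Weyl type are known in the presence of symmetry, for
instance on compact coadjoint orbits \cite{S,FGV} and on certain solvable
symmetric spaces \cite{B}. For recent work on the leading amplitude in
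general, see \cite{CL}. The Toeplitz calculus \cite{BG,MM,C1} needs no
symmetry, and we shall start from it, but it does not provide the cyclicity
and the Cauchy data required in \cite{K}. As far as we know, the full system
has not been solved before on a general manifold. Our construction uses
convexity and concentration of measure, and it is not canonical.

\section{The wave equation and its operator form}

Let $(X,\omega)$ be a connected symplectic manifold of dimension $2n$ with
Liouville measure $dx$, and put $\gamma=(2\pi\hb)^{-n}$. A smooth positive
measure $dm$ of finite mass and a smooth bounded kernel $K$ define a product
on $L^2(m)$:
\begin{equation}\label{prod}
(f*g)(z)=\gamma^2\iint K_{x,y}(z)f(x)g(y)\,dm(x)\,dm(y).
\end{equation}
The system (2.15)--(2.19) of \cite{K} requires $*$ to be associative and
\begin{gather}
i\hb\,\partial_xK_{x,y}=\cH_x*K_{x,y},\qquad K_{y,y}=\mu^2,\label{wave}\\
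\overline{K_{x,y}(z)}=K_{y,x}(z),\qquad K_{x,y}(z)=K_{z,x}(y),\label{sym}\\
1*1=1,\qquad 1*K_{x,y}=K_{x,y}.\label{unit}
\end{gather}
Here $\mu>0$ is a constant, and the \emph{Ether Hamiltonian} $\cH_x(z)$ is a
smooth real $1$-form in $x$, bounded in $z$. As in \cite{K}, both are found
together with the product. Condition \eqref{unit} says that $1$ is the unit
of the quantum function algebra, that is, of the span $\cF$ of the functions
$K_{x,y}$. We call such data an \emph{exact solution}.

Let us see what these conditions force. The operator $f\mapsto1*f$ is compact
and idempotent, and its range is $\cF$. So $\cF$ is a finite-dimensional
algebra of smooth functions, with complex conjugation as involution. Put
$dp=dm/m(X)$. By \eqref{sym}, $\int f*g\,dp=\int fg\,dp$ on $\cF$. Hence
$\tau(f)=\int f\,dp$ is a faithful positive trace, and $\cF$ is a sum of
matrix algebras.

Define the real function $\delta_x\in\cF$ by $\tau(f*\delta_x)=f(x)$. By
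cyclicity, $K$ belongs to $\cF$ in each variable, so
$\delta_x*\delta_y=\gamma^2m(X)^2K_{x,y}$. The Cauchy data now say that
$U_x=\delta_x/\nu$, where $\nu=\mu\gamma m(X)$, is a self-adjoint involution.
If $f$ is a central projection, then $f(x)=\nu\tau(f*U_x)$ takes finitely
many values, and so is constant. Thus $\cF\cong M_N(\bC)$ and
$\tau=N^{-1}\tr$. Finally, $N^2=\int\delta_x(x)\,dp=\nu^2$, whence
$\tr U_x=1$. In particular, $N$ is odd.

We arrive at a smooth family of $N\times N$ matrices such that
\begin{equation}\label{frame}
U_x^*=U_x,\quad U_x^2=I,\quad \tr U_x=1,\qquad
N\int\tr(AU_x)\,U_x\,dp(x)=A\quad\forall A.
\end{equation}
We call it a \emph{quantizer}. Conversely, given a quantizer, set
\[
\wh f=N\int fU\,dp,\qquad \sigma(A)(x)=\tr(AU_x),
\]
\begin{equation}\label{sol}
\mu=\frac{N}{\gamma m(X)},\qquad K_{x,y}=\mu^2\sigma(U_xU_y),\qquad
\cH_x=\sigma(i\hb\,dU_x\,U_x).
\end{equation}
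Then $\wh{\sigma(A)}=A$ and $\sigma(I)=1$, and \eqref{prod} becomes
$f*g=\sigma(\wh f\,\wh g)$. Associativity and \eqref{wave}--\eqref{unit}
follow at once. This proves the following statement.

\begin{lemma}\label{oper}
The kernels of exact solutions are precisely those given by \eqref{sol},
where $U$ is a quantizer. The quantum function algebra is a full matrix
algebra of odd order $N$.
\end{lemma}

The operators $\mathbf S_x$ of \cite{K} are $\mu U_x$. A discrete analogue of
\eqref{frame} is provided by Wootters' phase point operators in odd prime
dimension \cite{W}. We shall use the relations
\begin{equation}\label{crude}
\|\wh f\|\le N\sup|f|,\quad \sup|\sigma(A)|\le N\|A\|,\quad
\|\sigma(A)\|^2_{L^2(p)}=N^{-1}\tr A^*A.
\end{equation}

Now let $\hb$ run over a sequence tending to zero. By a star product we mean
an associative bidifferential series $f\star g=fg+\sum\hb^jc_j(f,g)$ with
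unit $1$ and with $c_1(f,g)-c_1(g,f)=-i\{f,g\}$. A family of exact solutions
has the \emph{complete expansion} $\star$ if $\mu$ is bounded, $dm/dx$ has a
locally uniform expansion $1+\hb\varrho_1+\dots$ with smooth coefficients,
and
\[
\sup_X\Big|f*g-fg-\sum_{0<j<l}\hb^jc_j(f,g)\Big|=O(\hb^l)
\qquad\forall\,l,\quad\forall f,g\in C_c^\infty(X).
\]
For closed $X$ and $\alpha\in H^2(X,\bZ)$, put
$\chi(\alpha)=\int_Xe^\alpha\Td(X)$. This integer is the Riemann--Roch number
of the line bundle with Chern class $\alpha$.

\begin{theorem}\label{main}
{\rm(i)} On every connected symplectic manifold there are exact solutions,
along a sequence $\hb\to0$, such that $\mu=1$, $dm/dx\to1$ locally uniformly,
and
\begin{equation}\label{first}
\Big\|f*g-fg+\frac{i\hb}2\{f,g\}\Big\|_{L^2(m)}=o(\hb),
\qquad f,g\in C_c^\infty(X).
\end{equation}

{\rm(ii)} Let $[\omega]/2\pi$ be integral. These solutions can be chosen with
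a complete expansion if $X$ is noncompact, or if $X$ is closed and
\begin{equation}\label{odd}
\chi(\alpha)\ \text{ is odd for some }\ \alpha\in H^2(X,\bZ).
\end{equation}

{\rm(iii)} Let $X$ be closed and simply connected. If a family of exact
solutions has a complete expansion, then \eqref{odd} holds, and every limit
point of $\mu$ is an odd integer.
\end{theorem}

Condition \eqref{odd} always holds for $n\le2$. On a surface,
$\chi(\alpha)=\deg\alpha+\chi(0)$. On a four-manifold,
$\chi(\alpha+\beta)-\chi(\alpha)-\chi(\beta)+\chi(0)=\alpha\cdot\beta$, and
this can be made equal to $1$ by Poincar\'e duality.

For $n=3$ the condition can fail. A smooth hypersurface of degree $8$ in
$\bC P^4$ is simply connected, and its line bundles are the $\mathcal O(j)$.
All the numbers $\chi(\mathcal O(j))=\binom{j+4}4-\binom{j-4}4$ are even. So
on this manifold no exact solutions have a complete expansion.

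\section{Quantizers with prescribed symbols}

The main step is to show that the symbols of a moderate number of matrices
can be prescribed exactly. The symplectic form plays no role here.

\begin{theorem}\label{lift}
There is an absolute constant $N_0$ with the following property. Let
$N\ge N_0$ be odd, and let $dp$ be a smooth positive probability measure on
$X$. Let $\cV\ni1$ be a finite-dimensional space of smooth real functions on
which $\sup|f|\le N^{1/20}\|f\|_{L^2(p)}$. Let $J$ be a linear map from $\cV$
to Hermitian $N\times N$ matrices such that
\[
J1=I,\qquad N^{-1}\tr(Jf\,Jg)=\int fg\,dp.
\]

{\rm(i)} There is a quantizer $U$ with $\sigma(Jf)=f$ for all $f\in\cV$.

{\rm(ii)} If $X$ is closed, one can also make $i\,dU\,U$ arbitrarily close,
in the norm dual to $C^1$, to any given smooth $1$-form $\beta$ with
traceless Hermitian values.
\end{theorem}

The proof occupies this section. The letters $C,c$ denote positive absolute
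constants, and $L=N^{1/20}$.

Let $E$ be the space of traceless Hermitian matrices, with
$\ip ab=\tr ab$. We write $|\cdot|$ for the Hilbert--Schmidt norm of matrices
and of operators on $E$. The self-adjoint involutions $U$ of trace $1$ form a
Grassmannian $G$, which we embed in $E$ by
\[
u=\sqrt N\,(U-I/N).
\]
Let $\E$ be the invariant mean on $G$, and let $\|\cdot\|_k$ be the
corresponding $L^k$ norm. Since $|u|^2=N^2-1=\dim E$ and the unitary group
acts irreducibly on $E$,
\[
\E u=0,\qquad \E\ip au^2=|a|^2.
\]
Equivalently, $N\E[\tr(AU)U]=A$ for all $A$. In particular,
$\E|U_{jk}|^2=1/N$, and $\E\,UaU=0$ for $a\in E$.

Take an orthonormal basis $1,\phi_1,\dots,\phi_d$ of $\cV$. The vectors
$a_j=N^{-1/2}J\phi_j$ are orthonormal in $E$. Let $W$ be their span, $P$ the
orthogonal projection onto $W$, and $\phi=\sum\phi_ja_j$. Then $|\phi|\le L$
and $d=\int|\phi|^2dp\le L^2$. Statement (i) asks for a smooth map
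$u:X\to G$ such that
\begin{equation}\label{goal}
Pu(x)=\phi(x),\qquad \int q(u(x))\,dp=\E q
\end{equation}
for every polynomial $q$ of degree at most two.
\medskip

First we collect some estimates on $G$. By the Lichnerowicz--Matsushima
theorem, the linear functions are first eigenfunctions of the Laplacian on
this K\"ahler--Einstein manifold. Their Rayleigh quotient is
$\dim G/\dim E=1/2$. Thus
\begin{equation}\label{poinc}
\|F-\E F\|_2^2\le2\|\nabla F\|_2^2.
\end{equation}
By \cite{GM}, it follows that a $2$-Lipschitz function differs from its mean
by more than $t$ with probability at most $Ce^{-ct}$. Applying \eqref{poinc}
to $F$ and $F^2$, we get $\|F\|_4\le C\|\nabla F\|_4$ when $\E F=0$. We use
this first for linear and then for quadratic functions:
\begin{equation}\label{four}
\|\ip bu\|_4\le C|b|,\qquad \|\ip{Qu}u-\tr Q\|_4\le C|Q|.
\end{equation}
For unit vectors $a,b\in E$, the function $\sqrt N\ip b{UaU}$ is
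$2$-Lipschitz and has mean zero. Therefore
\begin{equation}\label{small}
\E\ip b{UaU}^2\le8/N,\qquad \E|Q(UaU)|^2\le8|Q|^2/N.
\end{equation}

We identify quadratic forms on $E$ with symmetric operators. For $N\ge4$ they
split into pairwise inequivalent, absolutely irreducible representations:
\[
\Sym^2E=\bR\oplus E\oplus\cQ_+\oplus\cQ_-.
\]
The first two summands consist of the forms $\tr(Au^2)$, which agree on $G$
with affine functions. The complexifications of $\cQ_+$ and $\cQ_-$ are
generated by $u_{13}^2$ and by $u_{13}u_{24}-u_{14}u_{23}$. Put
$\cQ=\cQ_+\oplus\cQ_-$. Its elements have trace zero.

\begin{lemma}\label{norms}
For $Q\in\cQ$ and $a,b\in E$ with $|a|=1$,
\[
\|\ip bu+\ip{Qu}u\|_2^2\ge c(|b|^2+|Q|^2),\qquad
\|\ip{Qu}{UaU}\|_2\le CN^{-1/2}|Q|.
\]
\end{lemma}

\begin{proof}
By Schur's lemma it suffices to test the first inequality on the two
generators. We have $\E|u_{13}|^4\ge(\E|u_{13}|^2)^2=1$. The squared moduli of
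the $2\times2$ minors in the first two rows of $U$ add up to $1$. Those which
involve column $1$ or $2$ contribute at most $\sum_{j,k\le2}|U_{jk}|^2$,
whose mean is $4/N$. By symmetry,
\[
\E|u_{13}u_{24}-u_{14}u_{23}|^2\ge N^2(1-4/N)\Big/\binom{N-2}2\ge1.
\]

Now let $F=\ip{Qu}{UaU}$. Its mean is an invariant pairing of $\cQ$ with $E$,
and so vanishes. Also $|\nabla F|\le|Q(UaU)|+2N^{-1/2}|Qu|$. It remains to
use \eqref{poinc}, \eqref{small} and $\E|Qu|^2=|Q|^2$.
\end{proof}

Next we move a typical point of $G$ into a given fiber of $P$.

\begin{lemma}\label{retr}
There are a connected open set $\Sigma\subset G$ of measure
$1-O(N^{-\infty})$ and a smooth map $R(y,u)\in G$, defined for $u\in\Sigma$
and $y\in W$, $|y|<2L$, such that
\begin{equation}\label{R}
PR(y,u)=y,\qquad |R(y,u)-(u+h-UhU)|\le CL^5N^{-1/2}.
\end{equation}
Here $h=y-Pu$, and $|\ip h{a_j}|\le4L$ for all $j$.
\end{lemma}

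\begin{proof}
Let $M(u)$ be the largest of the numbers $|\ip{a_j}u|$ and
$\sqrt N|\ip{a_j}{Ua_kU}|$. This function is $2$-Lipschitz, and the set
$\{M>L\}$ has measure $\delta\le CL^4e^{-cL}$. Consider any union of
components of $\{M<2L\}$, of measure $\lambda$. Apply \eqref{poinc} to the
function equal to $\min(1,2-M/L)$ on this union and to zero elsewhere. We get
$\lambda(1-\lambda)\le C\delta$. Adding the components one at a time, we see
that one of them has measure at least $1-C\delta$. This is $\Sigma$.

For $a\in W$ put
\[
\Psi_u(a)=u+\sqrt N\big(\exp(N^{-1/2}[a,U])-I\big)U.
\]
The matrix $[a,U]$ is skew-Hermitian and anticommutes with $U$, so
$\Psi_u(a)\in G$. The derivative of $\Psi_u$ at zero is $a\mapsto a-UaU$, and
the second derivative is bounded everywhere by $4N^{-1/2}$. Hence, for
$u\in\Sigma$, the derivative of $P\Psi_u$ differs from the identity by at
most $CL^3N^{-1/2}$ on the ball $|a|\le10L^2$. Since $|h|\le4L^2$, the
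equation $P\Psi_u(a)=y$ has a unique solution in this ball. It is smooth in
$(y,u)$, and $|a-h|\le CL^5N^{-1/2}$. Set $R(y,u)=\Psi_u(a)$.
\end{proof}

We look for the solution of \eqref{goal} in the form $R(\phi(x),s(x))$, where
$s:X\to\Sigma$. Then \eqref{goal} holds automatically when $q$ depends only
on $Pu$. Let $\cP$ be the space of polynomials
\[
q(u)=\ip bu+\ip{Qu}u,\qquad Pb=0,\quad Q\in\cQ,\quad PQP=0.
\]
The condition $PQP=0$ defines the orthogonal complement, in $\cQ$, of the
projection of $\Sym^2W$. So on $G$ every polynomial of degree at most two is
the sum of such a polynomial in $Pu$ and an element of $\cP$. It remains to
satisfy \eqref{goal} for $q\in\cP$, and for these $\E q=0$.

\begin{lemma}\label{pos}
For every nonzero $q\in\cP$,
\[
\int\sup_{u\in\Sigma}q\big(R(\phi(x),u)\big)\,dp(x)>0.
\]
\end{lemma}

\begin{proof}
Let $|b|^2+|Q|^2=1$ and $|y|\le L$. We compare $q(R(y,u))$ with
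\[
Z_y(u)=q(u+h)=q(u)-2\ip{QPu}u+2\ip{Qy}u.
\]
We have $\E Z_y=0$, and $\|Z_y\|_4\le CL$ by \eqref{four}. Lemma \ref{norms}
and \eqref{four} give $\|Z_0\|_2\ge c-C|QP|$. Therefore
\[
\int\|Z_{\phi(x)}\|_2^2\,dp=\|Z_0\|_2^2+4|QP|^2\ge c.
\]
H\"older's inequality $\|Z\|_1\ge\|Z\|_2^3/\|Z\|_4^2$ on $X\times G$ yields
\begin{equation}\label{gain}
\int\|Z_{\phi(x)}\|_1\,dp\ge cL^{-2}.
\end{equation}

On $\Sigma$ write $R(y,u)=u+h+v$. Then
\[
q(R(y,u))-Z_y(u)=\ip bv+2\ip{Qu}v+\ip{2h+v}{Qv},
\]
where $|2h+v|\le CL^2$. By \eqref{R}, $v$ is a combination of the vectors
$Ua_jU$, with at most $L^2$ coefficients bounded by $4L$, plus a remainder of
norm at most $CL^5N^{-1/2}$. The combination is estimated by \eqref{small}
and Lemma \ref{norms}. For the remainder we use $\E|Qu|\le1$. We find that
the integral over $\Sigma$ of $|q(R(y,u))-Z_y(u)|$ is at most
$CL^7N^{-1/2}$.

Extend $Y_y(u)=q(R(y,u))$ to $G\setminus\Sigma$ by one of its values. Both
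$Y_y$ and $Z_y$ are $O(N^2)$, so $\|Y_y-Z_y\|_1\le CL^7N^{-1/2}$. Hence
\[
\sup Y_y\ge\E Y_y+\tfrac12\|Y_y-\E Y_y\|_1
\ge\tfrac12\|Z_y\|_1-CL^7N^{-1/2}.
\]
Since $L^9=o(N^{1/2})$, the lemma follows from \eqref{gain}.
\end{proof}

The rest of the argument follows the ideas of Lyapunov's convexity theorem
and of convex integration \cite{G}.

\begin{proof}[Proof of Theorem \ref{lift}]
(i) Choose a smooth curve $\Gamma:\bR\to\Sigma$ with dense image. For a
measurable function $t$ on $X$ define $\cI(t)\in\cP^*$ by
\[
\cI(t)(q)=\int q\big(R(\phi(x),\Gamma(t(x)))\big)\,dp.
\]
By Lemma \ref{pos} and monotone convergence, for each $q\ne0$ there is a
finite-valued $t$ with $\cI(t)(q)>0$. By compactness of the unit sphere of
$\cP$, finitely many such functions $t_i$ suffice. So the convex hull of the
$\cI(t_i)$ contains a ball $|z|\le\eta$. On this ball write
$z=\sum\lambda_i(z)\cI(t_i)$ with continuous convex weights.

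Divide $X$ into finitely many measurable pieces, on each of which the
integrands of all the $\cI(t_i)$ oscillate by less than $\eta/4$.
Parametrize each piece by an interval, preserving the measure, and cut this
interval into consecutive parts in the proportions $\lambda_i(z)$. Let
$t_z=t_i$ on the $i$th parts. Then $|\cI(t_z)-z|\le\eta/4$, and $t_z$ is
continuous in $z$ with values in $L^1(p)$.

The functional $\cI$ is continuous on $L^1(p)$. So we can apply one smoothing
operator to this compact family and obtain a continuous family
$t_z\in C^\infty(X)$ with $|\cI(t_z)-z|\le\eta/2$. By Brouwer's theorem the
map $z\mapsto z-\cI(t_z)$ has a fixed point. There $\cI(t_z)=0$, and
$s=\Gamma(t_z)$ solves the problem.

(ii) We modify the family $s_z=\Gamma(t_z)$ on a set of small measure before
using Brouwer's theorem. Consider the $E$-valued form $\Theta=i\,dU\,U$ on
$G$. We claim that, for each $y$, the periods of $R(y,\cdot)^*\Theta$ over
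contractible loops in $\Sigma$ span $E$.

Indeed, let $0\ne a\in E$. Up to a constant factor, $d\ip a\Theta$ is the
imaginary part of a Hermitian form with eigenvalues $a_j^+-a_k^-$. Here
$a_j^\pm$ are the eigenvalues of the compressions of $a$ to the two
eigenspaces of $U$. So its real rank is at least $N-1$, unless $UaU=-a$. By
\eqref{small} and \eqref{R}, this exception does not occur at $R(y,u)$ for
most $u$. The differential of $R(y,\cdot)$ has corank at most $d$, because
$u\mapsto\Psi_u(a')$ is an immersion for fixed $|a'|\le10L^2$. Since
$N-1>2d$, the pull-back of $\ip a\Theta$ is not closed. This proves the
claim.

Approximate the current $(\beta-R(\phi,s_z)^*\Theta)\,dp$, uniformly in $z$,
by a Riemann sum concentrated at finitely many fixed points. Its coefficients
are continuous in $z$. We must add such a point current to $\Theta$ at each
of these points.

Take coordinates centered at one of them. Multiplying $t_z$ by a cutoff, we
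make $s_z=\Gamma(0)$ on a ball of radius $O(\rho)$. This changes the current
by $O(\rho^{2n-1})$. Let $\ell_\theta$, $0\le\theta\le1$, be a smooth homotopy
of $1$-periodic loops in $\Sigma$ with $\ell_0=\Gamma(0)$, and let
$\Pi(\theta)\in E$ be their periods for $y=\phi(0)$. For a bump function
$0\le\psi\le1$ on the unit ball and a covector $\xi$, put
\[
s(x)=\ell_{\psi(x/\rho)}(\rho^{-2n}\xi\cdot x),\qquad |x|\le\rho.
\]
By averaging over the fast variable, as $\rho\to0$ this adds a point current
with coefficient a fixed positive multiple of
$\xi\otimes\int\Pi(\psi(x))\,dx$. The convergence is in the norm dual to
$C^1$ and is uniform for bounded $\xi$.

If $\psi=1$ on most of the ball, these integrals span $E$ by the claim. So
$\dim E$ disjoint balls, with covectors depending continuously on $z$,
produce the required coefficient. The modified set has measure
$O(\rho^{2n})$. For small $\rho$ the integrals of $q\in\cP$ thus change by
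less than $\eta/2$, and Brouwer's theorem still applies.
\end{proof}

\section{Weak asymptotics of exact solutions}

Asymptotic operator representations of star products go back to Karasev and
Maslov \cite{KM} and Fedosov \cite{F}. We now convert them into exact
solutions. The sign $\equiv$ means equality up to $O(\hb^\infty)$, in the
operator norm for operators and in the uniform norm for functions. Formal
series are understood as asymptotic expansions.

Let $D=X$ if $X$ is closed. Otherwise let $D$ be a compact domain with smooth
boundary. The space $\cD$ of smooth functions supported in $D$ has a real
$L^2(dx)$-orthonormal basis such that
\begin{equation}\label{basis}
\|e_j\|_{C^l}\le C_l\,j^{\,l'},\qquad
|\ip f{e_j}|\le C_l\,j^{-l}\|f\|_{C^{l'}}\qquad(j\ge1),
\end{equation}
where $l'$ depends only on $l$ and $n$. For closed $X$ take Laplace
eigenfunctions, with $e_1,e_2,\dots$ the nonconstant ones. Otherwise the
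inverse distance $t$ to $\partial D$ gives the interior of $D$ cylindrical
ends and makes $\cD$ its Schwartz space. In this case take the eigenfunctions
of the oscillator $-\Delta+t^2$, multiplied by the square root of the ratio
of the two volume densities.

An \emph{asymptotic representation} of $\star$ over $D$ is a family of
continuous linear maps $T:\cD\to M_N(\bC)$, bounded for each $f$, such that
$N=O(\hb^{-n})$ and
\begin{equation}\label{rep}
T(\bar f)=T(f)^*,\quad T(f)T(g)\equiv T(f\star g),\quad
\tr T(f)\equiv r\gamma\int f\varrho\,dx.
\end{equation}
Here $r$ is a positive integer and $\varrho=1+\hb\varrho_1+\dots$. If $X$ is
closed, we require $T(1)=I$. By the Banach--Steinhaus theorem, each remainder
is controlled by finitely many derivatives of $f$ and $g$. We call the
product \emph{cyclic} if
\begin{equation}\label{cyc}
\int(f\star g)\,\varrho\,dx=\int fg\,\varrho\,dx.
\end{equation}

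\begin{lemma}\label{transfer}
Let $T$ be an asymptotic representation of a cyclic product over $D$, with
$N$ odd if $X$ is closed. For small $\hb$ there are exact solutions on $X$
such that $\mu=r$, $dm/dx\equiv\varrho$ on $D$, and
\[
\wh f\equiv T(f),\qquad f*g\equiv f\star g\qquad(f,g\in\cD).
\]
The number of derivatives in each remainder depends only on its order, on
$n$, and on the corresponding numbers in \eqref{rep}.
\end{lemma}

\begin{proof}
If $X$ is noncompact, border the matrices with zeros so that $N$ is odd,
$N\ge3r\gamma\operatorname{vol}D$, and still $N=O(\hb^{-n})$. Then put
$T(1)=I$. In both cases choose $dm$ with $dm/dx\equiv\varrho$ on $D$ and
$r\gamma m(X)=N$. By \eqref{rep} and \eqref{cyc},
\begin{equation}\label{gram}
N^{-1}\tr T(f)T(g)\equiv\int fg\,dp,\qquad f,g\in\bC+\cD.
\end{equation}

Let $e_0=1$, and let $\cV$ be the real span of the $e_j$ with
$j\le\hb^{-\ve}$. Their Gram matrix in $L^2(p)$ is bounded above and below
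uniformly in $\hb$; in the noncompact case this uses $p(D)\le1/2$. By
\eqref{basis}, $\cV$ satisfies the hypothesis of Theorem \ref{lift} for small
$\ve>0$. Orthonormalize $e_0,e_1,\dots$ in this order. Do the same with
$T(e_0),T(e_1),\dots$ for the scalar product $N^{-1}\tr AB$, continuing
arbitrarily if the process degenerates. Let $J$ send the first system to the
second, and take $U$ from Theorem \ref{lift}.

Fix $l$. By \eqref{basis} and \eqref{gram}, if $\ve'>0$ is small enough, the
two Gram matrices restricted to $j\le\hb^{-\ve'}$ agree to as high a power of
$\hb$ as we wish. So do their Cholesky factors. Thus we can arrange that
$Je_j=T(e_j)+O(\hb^l)$ for these $j$.

Split $f\in\cD$ into the part $f'$ of its expansion with $j\le\hb^{-\ve'}$
and the tail. The tail is $O(\hb^\infty)$ with all derivatives, while
$\sigma(Jf')=f'$ and $\wh{f'}=Jf'$. Since $l$ is arbitrary, \eqref{crude}
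gives $\wh f\equiv T(f)$ and $\sigma(\wh f)\equiv f$. Hence
$f*g=\sigma(\wh f\,\wh g)\equiv\sigma(T(f\star g))\equiv f\star g$. The
exponents $\ve,\ve'$ depend only on the data listed in the lemma, which gives
the last assertion.
\end{proof}

\begin{theorem}\label{crit}
Let $X$ be closed.

{\rm(i)} A star product is the complete expansion of a family of exact
solutions if and only if it is cyclic and has an asymptotic representation
by matrices of odd order.

{\rm(ii)} In this case the exact Hamiltonians can be given any prescribed
real expansion $\sum\hb^j\cH^{(j)}_x(z)$ near the diagonal, in the sense of
distributions. In particular, one can prescribe the series of
\cite[Theorem 5.1]{K}.
\end{theorem}

\begin{proof}
Sufficiency in (i) is Lemma \ref{transfer}. Necessity is proved after Lemma
\ref{local} below.

For (ii), take an asymptotic sum $H_x$ of the series. Cut it off and correct
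it away from the diagonal so that $\int H_x\,dp=0$. Truncating its expansion
in the $e_j$, we get $H'_x\in\cV$ of mean zero with $H'\equiv H$. Apply
Theorem \ref{lift}(ii) with $\beta=\hb^{-1}JH'_x$ and accuracy $e^{-1/\hb}$.
Then $\cH-H'=\hb\,\sigma(i\,dU\,U-\beta)$ is $O(\hb^\infty)$ as a
distribution.
\end{proof}

Cyclicity is a real restriction. Consider the product (5.4) of \cite{K},
built from a symplectic connection. Put $g=f$ in \eqref{cyc} and integrate
the $\hb^2$ term by parts. We get $\int\operatorname{Ric}(v_f,v_f)\,dx=0$,
where $v_f$ is the Hamiltonian field of $f$. So that product is cyclic only
if the Ricci tensor vanishes.

However, cyclicity can be achieved by an equivalence, using the square root
device of \cite{FGV}. Given \eqref{rep}, define the formal differential
operator $B=1+O(\hb)$ by
$\int(f\star g)\varrho\,dx=\int(Bf)g\,\varrho\,dx$. It is real and symmetric
with respect to $\varrho\,dx$, and $B1=1$. Therefore the product
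\begin{equation}\label{root}
B^{1/2}\big(B^{-1/2}f\star B^{-1/2}g\big)
\end{equation}
is cyclic, and $T\circ B^{-1/2}$ represents it. To sum the series for
$B^{-1/2}$ linearly, apply its $j$th term only to the components $e_i$ with
$i\le\hb^{-\ve_j}$, and only for $\hb<\hb_j$, where $\ve_j$ and $\hb_j$
decrease fast enough.
\medskip

The representations we need come from the Toeplitz calculus in the form given
by Charles. Let $X$ be closed, with a prequantum bundle $\mathcal L$, a
compatible metric, and an auxiliary Hermitian line bundle $A$ with
connection. Let $P_k$ be the operator on sections of $\mathcal L^k\otimes A$
whose kernel is $(k/2\pi)^ne^{-k\operatorname{dist}(x,y)^2/4}$ times parallel
transport, cut off symmetrically to a neighborhood of the diagonal. Let
$\psi$ be a smooth real function equal to $0$ near $0$ and to $1$ near $1$.

We use the following results of \cite[Section 1]{C1}. For large $k$, the
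operator $\Pi_k=\psi(P_k)$ is a projection. The operators
$T(f)=\Pi_kf\Pi_k$ on its range satisfy \eqref{rep} for a star product, with
$\hb=1/k$ and $r=1$. The coefficient $c_l$ and the remainder of order $l$
involve at most $2l$ derivatives in total. The dimension is
$N=\chi(kc_1(\mathcal L)+c_1(A))$; see \cite[Section 1.2]{C2}.

Here $c_1(f,g)$ has order one in each argument, and this remains true after
\eqref{root}. Condition \eqref{cyc} then forces its symmetric part to vanish.
So the cyclic product begins with $fg-\frac{i\hb}2\{f,g\}$.

The construction localizes to a compact domain $D$ in a noncompact
prequantized manifold (for a global version under bounded geometry, see
\cite{Ko}). Multiply $P_k$ on both sides by a compactly supported function
equal to $1$ near $D$. The result is uniformly bounded and has squared
Hilbert--Schmidt norm $O(k^n)$, so $\Pi_k$ has rank $O(k^n)$. The kernel of
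$P_k$ is negligible at distances greater than $k^{-1/3}$, and $\psi$ is
approximated up to $O(k^{-\infty})$ by polynomials of degree at most
$k^{1/4}$. Hence, up to $O(k^{-\infty})$, the operator $\Pi_k$ is
concentrated within $k^{-1/12}$ of the diagonal and is determined by local
data.

By Darboux's theorem, a small ball with all these data embeds in a
prequantized torus. A partition of unity now gives \eqref{rep} over $D$; the
traces can be compared because all ranks are $O(k^n)$. The product, the
density $\varrho$, and the numbers of derivatives do not depend on $D$.

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i), (ii)}]
We begin with (ii). For closed $X$, take $c_1(A)=\alpha$ from \eqref{odd}.
Then $N$ is an integer-valued polynomial of degree $n$ in $k$, and so it is
odd when $2\cdot n!$ divides $k$. Apply \eqref{root} and Lemma
\ref{transfer}.

For noncompact $X$, apply them over an exhausting sequence of domains $D_j$.
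We pass from $D_{j-1}$ to $D_j$ only when $m(X)$ and the constants in the
first $j$ remainder estimates for $D_j$ are less than $\hb^{-1/2}$. The
numbers of derivatives do not depend on $j$. So the resulting family has a
complete expansion and satisfies \eqref{first}.

For (i), assume first that $[\omega]/2\pi$ is integral. The only case not
covered by (ii) is that of closed $X$ with $n\ge3$ and $N$ even. Construct
$J$ as in Lemma \ref{transfer}. Define matrices of order $N+1$ by
\[
J'1=I,\qquad J'f=\sqrt{1+1/N}\,Jf\oplus0\quad\text{if }\int f\,dp=0.
\]
Apply Theorem \ref{lift} to $J'$, and multiply $dm$ by $1+1/N$ so that
$\mu=1$. As before, $\sigma(\wh f)\equiv f$, and now
$\wh f=T(f)\oplus\int f\,dp+O(1/N)$. By \eqref{crude}, the left-hand side of
\eqref{first} is $O(\hb^2+N^{-1/2})=O(\hb^{3/2})$.

In general, choose forms $\omega_j$, symplectic near $D_j$, such that
$[\omega_j]/2\pi$ is rational there and $\omega_j\to\omega$ locally in
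$C^\infty$. (If $X$ is closed, $D_j=X$.) Apply the above to an integral
multiple of $\omega_j$ and rescale $\hb$. For arbitrarily small $\hb$ we get
exact solutions for which the left-hand side of \eqref{first}, with the
bracket of $\omega_j$, is at most $C_j\hb^{3/2}\|f\|_{C^s}\|g\|_{C^s}$. Here
$f,g$ are supported in $D_j$, and $s$ does not depend on $j$. It remains to
choose one sufficiently small value of $\hb$ for each $j$.
\end{proof}

\section{Parity and semiclassical asymptotics}

Let $X$ be closed, and let a family of exact solutions have the complete
expansion $\star$. Put $T(f)=\wh f$. By \eqref{sol}, $N=O(\hb^{-n})$, and by
\eqref{crude} the first two relations in \eqref{rep} hold. The product
$\star$ is Hermitian by \eqref{sym}. For $C>\sup|f|$ the series
$C^2-\bar f\star f$ has a real $\star$-square root, so $T(f)$ is bounded.

In a Darboux ball we identify $\star$ with the Moyal product by a real
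equivalence \cite{F,BW}, and we write $\Op$ for Weyl quantization. The
canonical trace $\Tr$ of $\star$ is given in such a ball by $\tr\Op f$. We
need a local version of the Stone--von Neumann theorem. For related results
on the sphere and the torus, see \cite{IKP}.

\begin{lemma}\label{local}
{\rm(i)} For a sufficiently small ball $\Omega$ about any point, there are
integers $r=r(\hb)$ and partial isometries
$V:L^2(\bR^n)\otimes\bC^r\to\bC^N$ such that, for $f\in C_c^\infty(\Omega)$,
\[
T(f)\equiv V(\Op f\otimes1)V^*,\qquad
V^*V(\Op f\otimes1)\equiv\Op f\otimes1,
\]
and $\tr T(f)\equiv r\Tr f$.

{\rm(ii)} Let $\Omega'\subset\Omega$ be open and connected. Let $B$ be a
bounded family of matrices with $[B,T(f)]\equiv0$ for
$f\in C_c^\infty(\Omega')$. Then $BT(f)\equiv V(\Op f\otimes b)V^*$ for these
$f$, where $b\in M_r(\bC)$ is bounded and unique up to $O(\hb^\infty)$.
\end{lemma}

\begin{proof}
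(i) Let $h=h_0+\hb h_1+\dots$ be real. Duhamel's formula gives
$e^{itT(h)}\equiv T(\exp_\star ith)$, with remainders of polynomial growth in
$t$. By Fourier inversion, for $\psi\in C_c^\infty(\bR)$ the matrix
$\psi(T(h))$ corresponds to a series equal to $\psi(h_0)$ plus terms
supported in $h_0^{-1}(\operatorname{supp}\psi')$.

Take complex linear coordinates with
$[\zeta_j,\bar\zeta_l]_\star=\hb\delta_{jl}$, cut off away from the center,
and put $A_j=T(\zeta_j)$. Choose $h$ equal to $\sum\bar\zeta_j\star\zeta_j$
on the small ball $|\zeta|^2<4\ve$, with $h_0\ge4\ve$ elsewhere. On the
spectral subspace $T(h)\le3\ve$, the canonical commutation relations and the
relations
\[
T(h)=\sum A_j^*A_j,\qquad [T(h),A_j]=-\hb A_j
\]
hold up to some $\delta=O(\hb^\infty)$, $\delta>0$.

Let $v$ be a unit eigenvector with eigenvalue $\lambda\le3\ve$. Either
$|\lambda|\le2\delta$, or $|A_jv|^2\ge\delta/n$ for some $j$. In the second
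case $\lambda-\hb$ is within $\sqrt{n\delta}$ of the spectrum. After
$O(1/\hb)$ such steps we conclude that $\lambda\equiv\hb k$ for an integer
$k\ge0$, uniformly in $\lambda$.

Let $H_k$, $\hb k\le2\ve$, be the spectral subspaces of these clusters, and
put $r=\dim H_0$. Up to $O(\hb^\infty)$, $A_j$ maps $H_k$ to $H_{k-1}$ and
$A_j^*$ maps back. Comparing the traces of $\sum A_j^*A_j$ on $H_k$ and of
$\sum A_jA_j^*$ on $H_{k-1}$, we get $k\dim H_k=(k+n-1)\dim H_{k-1}$. Thus
$\dim H_k=r\dim\Sym^k\bC^n$.

The map $v\mapsto(\hb k)^{-1/2}(A_1v,\dots,A_nv)$ is isometric from $H_k$ to
$\bC^n\otimes H_{k-1}$ up to $O(\hb^\infty)$. Iterating it, we map $H_k$
almost isometrically to $(\bC^n)^{\otimes k}\otimes H_0$. The $A_j$ almost
commute, and each permutation is a product of at most $k^2$ adjacent
transpositions. So the image is symmetric up to $O(\hb^\infty)$. After
symmetrization and polar decomposition we obtain a unitary map
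$H_k\to\Sym^k\bC^n\otimes H_0$.

The sum of these maps, in the Fock model of $L^2(\bR^n)$, is $V^*$. Up to
$O(\hb^\infty)$, it intertwines $A_j$ and $A_j^*$ with the annihilation and
creation operators below the top level. Let $\Omega=\{|\zeta|^2<\ve\}$.
Duhamel's formula extends the intertwining over $\Omega$ to exponentials of
linear functions, and Fourier inversion extends it to
$f\in C_c^\infty(\Omega)$. The projections $VV^*$ and $V^*V$ are the spectral
cutoffs at level $2\ve$. They change $T(f)$ and $\Op f\otimes1$ by
$O(\hb^\infty)$, also in the trace norm. This proves (i).

(ii) The operator $B'=V^*BV$ commutes with $\Op f\otimes1$ up to
$O(\hb^\infty)$. Let $w_z$ be the Gaussian coherent state at $z\in\Omega'$.
The vector $B'(w_z\otimes v)$ is localized at $z$ and is almost annihilated
by the operators $\Op\zeta_j-\zeta_j(z)$. So
$B'(w_z\otimes v)\equiv w_z\otimes b(z)v$, where $b(z)$ is the expectation of
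$B'$ in the state $w_z$. The derivatives of $b(z)$ are $\hb^{-1}$ times
expectations of commutators of $B'$ with the coordinates. Hence $b(z)$ is
constant up to $O(\hb^\infty)$ on compact subsets of $\Omega'$. The
resolution of the identity by coherent states completes the proof.
\end{proof}

Since $\tr\wh f=\mu\gamma\int f\,dm$, we have $r=\mu+O(\hb)$ in every ball.
We pass to a subsequence on which $r$ is constant. Then
$\tr T(f)\equiv r\Tr f$ on all of $X$, and $f=1$ shows that $r\ge1$. So $T$
is an asymptotic representation, and its order is odd by Lemma \ref{oper}.
Moreover,
\[
\tr(\wh f\,\wh g)=N\int f\,(1*g)\,dp\equiv\tr\wh{fg},
\]
which is cyclicity. This proves the necessity in Theorem \ref{crit}(i).

We now use the index theorem \cite{F,NT} in the following form. There is a
class $\theta\in\hb^{-1}H^2(X,\bC)[[\hb]]$ such that every vector bundle
$\xi$ lifts to an idempotent matrix $\mathsf e_\xi$ over the star algebra,
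with
\[
\Tr\mathsf e_\xi=\int_X\operatorname{ch}(\xi)\,e^\theta\Td(X).
\]
The idea of deriving quantization conditions from the integrality of these
traces is Fedosov's.

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(iii)}]
To an open set $\Omega'$ assign the algebra of bounded families $B$ with
$[B,T(f)]\equiv0$ for $f\in C_c^\infty(\Omega')$, modulo those with
$BT(f)\equiv0$ for all such $f$. By Lemma \ref{local}(ii), the associated
sheaf is locally constant. Its stalk is the algebra of bounded sequences in
$M_r(\bC)$ modulo $O(\hb^\infty)$. Since $X$ is simply connected, the matrix
units of one stalk extend to global sections. In every other stalk they are
again a system of $r^2$ matrix units, so each diagonal one has trace $1$.

Represent the first diagonal unit by families $B_i$ over a finite cover. Put
$\mathbf P=\sum B_iT(\psi_i)$, where $\psi_i$ is a subordinate partition of
unity. Then $\mathbf PT(f)\equiv T(f)\mathbf P\equiv B_iT(f)$ for $f$
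supported in the $i$th set. Therefore, for all $f$,
\[
\mathbf P^2\equiv\mathbf P,\qquad [\mathbf P,T(f)]\equiv0,\qquad
\tr\mathbf PT(f)\equiv\Tr f.
\]
The matrix $(\mathbf P\otimes1)T(\mathsf e_\xi)$ has order $O(\hb^{-n})$ and
is idempotent up to $O(\hb^\infty)$. Hence
$\Tr\mathsf e_\xi\in\bZ+O(\hb^\infty)$.

This extends to virtual bundles. Take the $K$-theory direct image
$\xi=j_!1$ under a smooth map $j:S^2\to X$. By the Riemann--Roch theorem, its
trace is $\int_{S^2}j^*\theta+1$. Spheres generate $H_2(X,\bZ)$, so
$\theta\equiv\alpha(\hb)$ for some $\alpha(\hb)\in H^2(X,\bZ)$. Now
$N=\tr T(1)\equiv r\chi(\alpha)$. Both sides are integers, so for small $\hb$
\[
N=r\,\chi(\alpha).
\]
By Lemma \ref{oper}, both factors are odd. Every limit point of $\mu$ occurs
as $r$ for a suitable subsequence.
\end{proof}

The semiclassical picture of \cite{K} requires an even value of $r$, as the
next proof shows.

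\begin{corollary}\label{nowkb}
Let $X$ be closed and simply connected, and let a family of exact solutions
have a complete expansion.

{\rm(i)} Near no point of the diagonal $x=y=z$ does the kernel have the form
$e^{i\Phi/\hb}\varphi_\hb$, where $\Phi$ is the area of the midpoint triangle
of \cite[Section 7]{K} and $\varphi_\hb$ is bounded in $C^\infty$.

{\rm(ii)} No $U_x$ quantizes a reflection in $x$. Namely, let $s$ be a local
symplectic involution with the isolated fixed point $x$, and let
$\kappa=s^*(1+\hb\kappa_1+\dots)$ be a real involutive automorphism of
$\star$, where the $\kappa_j$ are differential operators. Then
$U_xT(f)U_x\equiv T(\kappa f)$ cannot hold for all $f$ supported near $x$.
\end{corollary}

\begin{proof}
(i) The phase has a critical point at $x=y=z$, with critical value zero and
quadratic part $\pm2\omega(x-z,y-z)$. There $\varphi_\hb=\mu^2$, by
\eqref{wave}. For $f,g$ with small supports, stationary phase gives
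$(f*g)(z)=4^{-n}\mu^2f(z)g(z)+o(1)$. So $\mu\to2^n$, which is even. This
contradicts Theorem \ref{main}(iii).

(ii) Choose Darboux coordinates in which $s=-\mathrm{id}$. After the
identification with the Moyal product, conjugation by $(\kappa s^*)^{1/2}$
reduces $\kappa$ to $s^*$. Apply Lemma \ref{local} with this identification,
and let $\mathbf R$ be the parity operator on $L^2(\bR^n)$. The family
$U_xV(\mathbf R\otimes1)V^*$ satisfies the hypothesis of Lemma
\ref{local}(ii) near $x$. Hence
\[
U_xT(f)\equiv V(\mathbf R\Op f\otimes b)V^*,
\]
and $U_x^2=I$ gives $b^2\equiv1$. Taking traces, we obtain
$(1*f)(x)=2^{-n}f(x)\tr b+o(1)$. So $\tr b\to2^n$. But $b$ has odd order $r$
and its eigenvalues tend to $\pm1$, which is a contradiction.
\end{proof}

Thus, on a closed simply connected manifold, the weak asymptotics can be
realized exactly under the conditions of Theorem \ref{crit}, but never
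together with the semiclassical one. On other manifolds we do not decide
whether exact solutions of WKB type exist. Nor do we treat solutions with a
measure of infinite mass, such as the Weyl kernel on $\bR^{2n}$: on a
noncompact manifold our measures are finite and converge to the Liouville
measure locally.

\end{document}
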